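\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Half-space problem without angular cutoff]{Half-space problem on the non-cutoff Boltzmann and Landau equations with zero Mach number at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
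We consider the Boltzmann equation without angular cutoff, for all inverse power laws, and the Landau equation with Coulomb interactions. The wall reflects diffusely or by Maxwell's law, and the gas at infinity is at rest at the wall temperature. We first construct global weak solutions for perturbations of the Maxwellian that are small in $L^2$ and in a weighted $L^\infty$ space, with a stability estimate uniform in time. We then prove that these solutions converge uniformly to the Maxwellian. Both results hold in every unbounded, uniformly $C^2$ domain of dimension one, two or three. This includes the half-line, the half-plane and $\mathbb{T}^2\times\R^+$, where the linear decay is too slow to control the nonlinearity. The same conclusions hold for equilibrium inflow at every Mach number. The proofs use no decay estimate. They combine the entropy inequality, a De Giorgi estimate up to the wall and a Gaussian barrier.
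\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the initial-boundary value problem
\begin{equation}\label{op}
\begin{cases}
\p_tF+v\cdot\nabla_xF=Q(F,F), & x\in\Omega,\\
F=(1-\iota)F(t,x,R_xv)+\iota\,c_\mu\mu(v)\int_{u\cdot n>0}F(t,x,u)\,(u\cdot n)\dd u, & x\in\p\Omega,\ v\cdot n<0,\\
F\to\mu\ \text{ at spatial infinity},\qquad F(0,x,v)=F_0(x,v),
\end{cases}
\end{equation}
for a distribution function $F(t,x,v)\ge0$ with $t>0$ and $v\in\R^3$. The main examples of $\Omega$ are the half-spaces
\begin{equation}\label{half}
\R^+,\qquad \R\times\R^+,\qquad \R^2\times\R^+,\qquad \mathbb{T}^2\times\R^+ .
\end{equation}
In \eqref{op}, $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, $c_\mu=\sqrt{2\pi}$, $n=n(x)$ is the outward normal and $R_xv=v-2(v\cdot n)n$. The accommodation coefficient $\iota=\iota(x)$ is measurable, with $0<\iota_0\le\iota\le1$. Diffuse reflection is the case $\iota\equiv1$. When $\Omega$ has dimension $d<3$, spatial vectors are completed by zeros to vectors of $\R^3$.

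The collision operator is one of the following two.

\smallskip
\noindent\textbf{(B)} The Boltzmann operator without cutoff:
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb{S}^2}B\,[G(v_*')F(v')-G(v_*)F(v)]\dd\sigma\dd v_*,\qquad v',v_*'=\frac{v+v_*}{2}\pm\frac{|v-v_*|}{2}\sigma .
\]
Here $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $\sigma$ and $v-v_*$. The kernel is supported in $\theta\le\pi/2$, and there
\[
\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad \max\{-3,-\tfrac32-2s\}<\gamma\le1 .
\]
Inverse power laws have $\gamma=1-4s$, so all of them are included.

\smallskip
\noindent\textbf{(L)} The Landau--Coulomb operator, for which we set $\gamma=-3$ and $s=1$:
\[
Q(G,F)=\nabla_v\cdot\int_{\R^3}a(v-v_*)[G(v_*)\nabla F(v)-F(v)\nabla G(v_*)]\dd v_*,\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]

Put $F=\mu+\sqrt\mu f$ and $\T=\p_t+v\cdot\nabla_x$, and define
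\[
\Gamma(g,f)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu f),\qquad \A_gf=\Gamma(\sqrt\mu+g,f),\qquad Kg=\Gamma(g,\sqrt\mu).
\]
With $\Sigma_\pm=\{(t,x,v):x\in\p\Omega,\ \pm v\cdot n>0\}$, problem \eqref{op} becomes
\begin{equation}\label{f_eqn}
\T f=\A_ff+Kf,\qquad f|_{\Sigma_-}=\mathcal Rf,\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
\mathcal Rf=(1-\iota)f(t,x,R_xv)+\iota\sqrt\mu\;m[f],\qquad m[f]=c_\mu\int_{u\cdot n>0}f\sqrt\mu\,(u\cdot n)\dd u .
\]

Half-space problems describe the Knudsen layer next to a wall. With angular cutoff, the steady problem near equilibrium is well understood \cite{BCN,UYY03,HW}, and the layers are known to be stable for supersonic condensation \cite{UYY04}. The evolution problem at zero Mach number is harder, because the viscous and thermal modes neither enter nor leave the domain. Chen, Chen and Duan \cite{CCD} solved it for hard spheres in $\R^2\times\R^+$. They use the diffusion in the two tangential directions, which makes the square of the solution integrable in time. That mechanism is not available in the other three domains of \eqref{half}, and \cite{CCD} lists them as open problems. For the long-range operators (B) and (L) with a diffuse wall, we know of no earlier global stability result in any of the four.

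This paper proves global existence and asymptotic stability for (B) and (L) in all the domains \eqref{half}, and in every other unbounded domain with uniformly $C^2$ boundary. The dimension and the large-scale shape of the domain play no role.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:linf} proves the weighted $L^\infty$ estimate. Section~\ref{sec:exist} gives global existence and stability, and Section~\ref{sec:conv} gives convergence to equilibrium. The appendix contains the pointwise computations on $Q$.

\section{Main results}\label{sec:main}

Let $\X=\R^{d_1}\times\mathbb{T}^{d-d_1}$, where $1\le d_1\le d\le3$ and $\mathbb T=\R/\mathbb Z$. Throughout, $\Omega\subset\X$ is open, connected and \emph{uniformly $C^2$}. This means that, for some $r_0\in(0,\frac14)$, the signed distance to $\p\Omega$ is $C^2$ on $\{\dist(x,\p\Omega)<r_0\}$ with Hessian bounded by $1/r_0$. We fix a weight
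\[
w(v)=e^{q|v|^2},\qquad 0<q<\tfrac14 .
\]

Write $\la\cdot,\cdot\ra$ and $|\cdot|_2$ for the inner product and norm of $L^2_v$. With $h=f/\sqrt\mu$, and with primes and stars as usual, put
\begin{equation}\label{dirichlet}
\E(f)=-\la\A_0f,f\ra=
\begin{cases}
\frac12\iiint B\,\mu\mu_*(h'-h)^2\dd\sigma\dd v_*\dd v&\text{in case (B)},\\
\int\mu\,(a*\mu)\nabla h\cdot\nabla h\dd v&\text{in case (L)}.
\end{cases}
\end{equation}
Let $\V$ be the completion of $C_c^\infty(\R^3)$ for the norm $|f|_\V^2=|f|_2^2+\E(f)$. The relative entropy is
\[
\mathcal H(F)=\iint_{\Omega\times\R^3}\Big(F\log\frac F\mu-F+\mu\Big)\dd v\dd x,
\]
and the entropy production is
\[
\D(F)=
\begin{cases}
\frac14\iiint B\,(F'F_*'-FF_*)\log\frac{F'F_*'}{FF_*}\dd\sigma\dd v_*\dd v&\text{in case (B)},\\
2\iint\big|a(v-v_*)^{1/2}(\nabla_v-\nabla_{v_*})\sqrt{FF_*}\big|^2\dd v_*\dd v&\text{in case (L)}.
\end{cases}
\]
A small constant $\eta_0>0$, depending only on $Q$ and $q$, will be fixed in Section~\ref{sec:prelim}.

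\begin{definition}
A \emph{weak solution} on $(0,T)$, $T<\infty$, is a function
\[
f\in L^\infty(0,T;L^2_{x,v})\cap L^2((0,T)\times\Omega;\V),\qquad F=\mu+\sqrt\mu f\ge0,\qquad \|wf\|_{L^\infty}\le\eta_0,
\]
which satisfies the equation in \eqref{f_eqn} in distributions, and the initial and boundary conditions in the sense of the traces of Lemma~\ref{lem:green}. It is \emph{global} if this holds for all $T$.
\end{definition}

The first result gives global existence and stability. It allows bounded as well as unbounded domains.

\begin{theorem}\label{thm:exist}
In cases \textup{(B)} and \textup{(L)} there are $\delta_0,C>0$, depending only on $Q$, $q$, $\iota_0$ and $r_0$, with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ and
\[
\|f_0\|_{L^2_{x,v}}+\|wf_0\|_{L^\infty_{x,v}}\le\delta_0,
\]
then \eqref{f_eqn} has a global weak solution. Every global weak solution satisfies
\begin{gather}
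\mathcal H(F(t))+\int_0^t\!\!\int_\Omega\D(F)\dd x\dd t'\le\mathcal H(F_0)\qquad(t\ge0),\label{entropy}\\
\|wf\|_{L^\infty((0,\infty)\times\Omega\times\R^3)}\le C\big(\|f_0\|_{L^2_{x,v}}+\|wf_0\|_{L^\infty_{x,v}}\big).\label{stab}
\end{gather}
\end{theorem}

The second result describes the large-time behavior.

\begin{theorem}\label{thm:conv}
Let $\Omega$ be unbounded. Every global weak solution satisfies
\[
\lim_{T\to\infty}\big\|e^{\tilde q|v|^2}f\big\|_{L^\infty((T,\infty)\times\Omega\times\R^3)}=0\qquad\text{for all }\tilde q<q .
\]
\end{theorem}

\begin{remark}
The theorems apply to the four domains \eqref{half}, and also to layers, pipes and exterior domains. The data need no derivatives, no compatibility condition and no decay in $x$ beyond $L^2$. Theorem~\ref{thm:exist} also adds to what is known in bounded domains. Its constants do not depend on the diameter, and it covers the very soft Boltzmann kernels with $\gamma\le-3/2$, which are excluded in \cite{Deng}.
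\end{remark}

\begin{remark}
We do not prove uniqueness or a rate of convergence. Uniqueness is also left aside in the bounded-domain results \cite{CM,Deng}; see \cite{DS,OW} for recent work on it. Our estimates and the convergence hold for all weak solutions, not only for the one constructed. The proof uses $s>0$, so it concerns long-range interactions and does not cover the hard spheres of \cite{CCD}.
\end{remark}

For a wall that emits the far-field Maxwellian, the Mach number is arbitrary. In particular the characteristic values $0$ and $\pm1$ are allowed.

\begin{theorem}\label{thm:inflow}
Let $u_\infty\in\R^3$. Replace $\mu$ and $w$ by $\mu(\cdot-u_\infty)$ and $w(\cdot-u_\infty)$, translate $\V$ and the weight in Theorem~\ref{thm:conv} in the same way, and replace the boundary condition by $F|_{\Sigma_-}=\mu(v-u_\infty)$. Then Theorems~\ref{thm:exist} and \ref{thm:conv} remain true, with constants depending also on $u_\infty$.
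\end{theorem}

\subsection{Literature}
Without boundaries, the stability of Maxwellians is due to Guo \cite{Guo02} for (L), and to Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY12} for (B). Solutions of (B) in $L^\infty$ on the torus were obtained in \cite{AMSY,SS}.

With boundaries, the cutoff theory rests on Guo's $L^2$--$L^\infty$ method \cite{Guo10}. It was adapted to an infinite layer in \cite{CDZ} and to $\R^2\times\R^+$ in \cite{CCD}. For long-range interactions, a finite channel was treated in \cite{DLSS}, and (L) with specular reflection in \cite{GHJO}. Conditional $L^\infty$ bounds for (B) are in \cite{OS}.

The results closest to ours are those of Deng \cite{Deng}, for (B) with $\gamma>-3/2$, and of Carrapatoso--Mischler \cite{CM}, for the Landau equation. Both treat Maxwell reflection in a bounded domain, and both combine De Giorgi's method with hypocoercive decay in $L^2$. That decay depends on a Poincar\'e inequality, which fails in \eqref{half}.

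\subsection{Strategy of the proof}
\begin{itemize}
\item Entropy in place of decay.
\end{itemize}
The $L^2$ energy identity contains a cubic term that is not known to be integrable in time in low dimension. The entropy identity has no such term, and the wall contributes with a good sign \cite{DG}. So it suffices to bound the weighted $L^\infty$ norm by a \emph{local} $L^2$ norm. For the cutoff equation without boundary, this use of entropy is due to Guo \cite{Guo10b}; see also \cite{DHWY}.

\begin{itemize}
\item A local $L^\infty$ estimate up to the wall.
\end{itemize}
Without cutoff there is no representation along characteristics. We truncate $f$ above a barrier, as in \cite{CV}, and extend the truncation by zero outside $\Omega$, as in \cite{Sil22}. Integrability is gained from the Kolmogorov kernel, in the spirit of \cite{PP,GIMV,IS}. In the resulting estimate the incoming data appear with constant exactly one. The estimate also controls non-grazing outgoing traces, and hence the flux $m[f]$. The reflection law then yields a contraction with factor $1-\iota_0$.

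\begin{itemize}
\item Large velocities.
\end{itemize}
Here $1/w$ is a supersolution, even for very soft potentials, so the weight is kept for all time although nothing is known to decay. Related barriers appear in \cite{GPV,SS}.

\begin{itemize}
\item Convergence.
\end{itemize}
As in \cite{Des}, limits of translates of the solution are local Maxwellians that solve free transport. We follow them along a chain of balls going to infinity, and finite entropy forces them to equal $\mu$.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
Constants depend only on $Q,q,\iota_0,r_0$ unless stated otherwise. We write $W=1/w$, $\la v\ra=(1+|v|^2)^{1/2}$ and $\dd\Sigma=|v\cdot n|\dd S_x\dd v\dd t$. The norm $\|\cdot\|_\infty$ is the essential supremum in all variables. Functions are extended by zero to $t<0$ and to $x\notin\Omega$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $x'$ the $\R^{d_1}$ component of $x$, put
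\[
\varphi_L(x,v)=\chi(|x'|/L)\,\chi(|v|/\sqrt L),\qquad\text{so that}\quad|\T\varphi_L|\le CL^{-1/2}.
\]

The assumption on $\Omega$ has the following consequences. The normal $n$ extends to a bounded Lipschitz field. The part of $\p\Omega$ in a ball of radius $L\ge1$ has area at most $CL^d$. For $r\le r_0/2$, the part of $\{\dist(x,\p\Omega)<r\}$ in a unit ball has volume at most $Cr$. Finally, the set
\[
\Omega_r=\{x\in\Omega:\dist(x,\p\Omega)\ge r\}
\]
is a retract of $\Omega$ along normals. It is therefore connected, and it is unbounded when $\Omega$ is.

\subsection{Basic properties of the operator $\Gamma$}
In case (B), with $\mathsf d^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, let
\[
|f|_D^2=|\la v\ra^{\gamma/2+s}f|_2^2+\iint_{\mathsf d\le1}(\la v\ra\la v'\ra)^{\frac{\gamma+2s+1}{2}}\frac{(f(v')-f(v))^2}{\mathsf d^{3+2s}}\dd v\dd v' .
\]
In case (L), let $|f|_D^2=\int\big((a*\mu)\nabla f\cdot\nabla f+\la v\ra^{-1}f^2\big)\dd v$. The next lemma is known. See \cite{GS,AMUXY12,AMUXY13} for (B) and \cite{Guo02,SZ} for (L).

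\begin{lemma}\label{lem:known}
One has $|f|_\V^2\approx|f|_2^2+|f|_D^2$, and
\begin{equation}\label{tri}
|\la\Gamma(g,f),\varphi\ra|\le C|g|_2|f|_D|\varphi|_D .
\end{equation}
\end{lemma}

In particular $\V$ contains the Schwartz class, and on functions supported in a fixed ball its norm is equivalent to that of $H^s$. For $\phi\in C_c^\infty$, multiplication by $\phi(v/L)$ is bounded on $\V$ uniformly in $L\ge1$. Hence $\varphi_Lf\to f$ in $L^2_{t,x}\V$ for every $f$ in that space.

By \eqref{dirichlet}, a Lipschitz function $\ell$ with $\ell(0)=0$ satisfies
\begin{equation}\label{contr}
|\sqrt\mu\,\ell(f/\sqrt\mu)|_\V\le\operatorname{Lip}(\ell)\,|f|_\V .
\end{equation}
As in any such Dirichlet space, the maps $f\mapsto f_\pm$ are continuous on $\V$.

We call $g$ \emph{admissible} if $\mu+\sqrt\mu g\ge0$ and $\|wg\|_\infty\le\eta_0$.

\begin{lemma}\label{lem:kato}
Let $\eta_0$ be small, let $g$ be admissible and let $u\in\V$. Let $\varphi\equiv1$ or $0\le\varphi\in C_c^\infty(\R^3)$. Then
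\begin{gather}
\la\A_gu,u\ra\le-\tfrac12|u|_\V^2+|u|_2^2,\label{garding}\\
\la\A_gu,\varphi u_+\ra\le\la\A_gu_+,\varphi u_+\ra .\label{kato}
\end{gather}
\end{lemma}

\begin{proof}
Since $|g|_2\le C\eta_0$, \eqref{garding} follows from \eqref{dirichlet} and \eqref{tri}.

For \eqref{kato} we need $\la\A_gu_-,\varphi u_+\ra\ge0$. If $u_1,u_2\ge0$ are smooth with disjoint compact supports, then $\la\A_gu_1,u_2\ra$ is a nonnegative gain term in case (B) and vanishes in case (L). For $u\in C_c^\infty$, apply this to mollifications of $(u+\e)_-$ and $\varphi(u-\e)_+$, and pass to the limit. The general case follows by density.
\end{proof}

\begin{lemma}\label{lem:point}
If $\eta_0$ is small and $\|wg\|_\infty\le\eta_0$, then $\A_gW$ and $Kg$ belong to $L^2_v$, and
\begin{gather}
\A_gW\le\big(C\mathbf 1_{|v|\le C}-c\la v\ra^{\gamma+2s}\big)W,\label{barrier}\\
|Kg|\le C\|wg\|_\infty\,e^{-c|v|^2}W.\label{Kbound}
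\end{gather}
Moreover, for every Schwartz function $\psi$,
\begin{equation}\label{C2}
|\A_g\psi(v)|\le C_R\|\sqrt\mu\,\psi\|_{W^{2,\infty}}\qquad\text{for }|v|\le R .
\end{equation}
\end{lemma}

The proof is in the appendix. We now fix $\eta_0$ so that Lemmas~\ref{lem:kato} and \ref{lem:point} hold. We also require that, for admissible $g$, the density, bulk velocity and temperature of $\mu+\sqrt\mu g$ lie within $\frac12$ of $1$, $0$ and $1$.

\subsection{Traces, comparison and compactness}
The following chain rule is in the spirit of \cite{Mis}.

\begin{lemma}\label{lem:green}
Suppose that $\phi f\in L^2((0,T)\times\Omega;H^s_v)$ and $\phi\T f\in L^2((0,T)\times\Omega;H^{-s}_v)$ for all $\phi\in C_c^\infty(\X\times\R^3)$. Then $f\in C([0,T];L^2_{\rm loc}(\Omega\times\R^3))$, and $f$ has traces on $\Sigma_\pm$. A one-sided bound of $f$ by a continuous function is inherited by all traces. For $0\le\varphi\in C_c^\infty(\R\times\X\times\R^3)$ and $t\le T$,
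\begin{multline}\label{green}
\Big[\iint\beta(f)\varphi\Big]_0^t+\int_{\Sigma_+}\beta(f)\varphi\dd\Sigma-\int_{\Sigma_-}\beta(f)\varphi\dd\Sigma\\
=\int_0^t\!\!\iint\beta(f)\T\varphi+\int_0^t\!\!\int_\Omega\la\T f,\beta'(f)\varphi\ra,
\end{multline}
where the boundary integrals are over times in $(0,t)$. This holds in each of the following cases:
\begin{itemize}
\item[(a)] $\beta'$ is Lipschitz with compact support;
\item[(b)] $f$ is bounded on bounded sets and $\beta'$ is locally Lipschitz;
\item[(c)] $\beta(y)=y_\pm^2$, and the terms at time $0$ and on $\Sigma_-$ are finite.
\end{itemize}
\end{lemma}

\begin{proof}
Use a partition of unity. In each patch, translate $f$ into $(0,T)\times\Omega$ and mollify in $(t,x)$; both operations commute with $\T$. Then mollify in $v$ on a much smaller scale. This gives smooth local averages $f_j$ with $f_j\to f$ in $L^2H^s_v$ and $\T f_j\to\T f$ in $L^2H^{-s}_v$, locally up to the boundary.

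Apply Green's formula to $(f_i-f_j)^2\varphi$ with $\varphi$ supported away from $\p\Omega$. It shows that $f_j$ converges in $C([0,T];L^2_{\rm loc})$. Apply it also to $(f_i-f_j)^2\varphi\,v\cdot n(x)$ with $\varphi$ vanishing at $t=0,T$. It shows that the boundary values converge in $L^2_{\rm loc}(|v\cdot n|\dd\Sigma)$. The limits define the traces, and they inherit one-sided bounds.

In case (a), \eqref{green} holds for $f_j$. Along a subsequence the traces converge a.e., and $\beta'(f_j)\varphi$ converges weakly in $L^2H^s_v$. So \eqref{green} passes to the limit. Case (b) reduces to (a).

For $\beta(y)=y_+^2$, apply (a) to the function $\beta_M$ with $\beta_M(0)=0$ and $\beta_M'(y)=2\min\{y_+,(2M-y)_+\}$. As $M\to\infty$, $\beta_M$ increases to $\beta$, and $\beta_M'(f)\varphi\to2f_+\varphi$ weakly in $L^2H^s_v$. This gives (c).
\end{proof}

\begin{lemma}\label{lem:comp}
Let $g$ be admissible, and let $f\in L^2((0,T)\times\Omega;\V)$ solve $\T f=\A_gf+S$ with $S$ bounded. Let $\psi=k(t)W$ or $\psi=k(t)\sqrt\mu$, with $k>0$ smooth. Suppose that $f\le\psi$ at $t=0$ and on $\Sigma_-$, and that
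\[
S+\A_g\psi-\p_t\psi\le0\qquad\text{a.e. on }\{f>\psi\}.
\]
Then $f\le\psi$.
\end{lemma}

\begin{proof}
Let $u=(f-\psi)_+$. We have $\A_0\psi\le C\psi$, by \eqref{barrier} or because $\A_0\sqrt\mu=0$. Also $\psi u\le f^2$. So \eqref{kato} with $g=0$ gives
\[
\E(u)\le-\la\A_0(f-\psi),u\ra\le|f|_\V|u|_\V+C|f|_2^2 .
\]
Thus $u\in L^2((0,T)\times\Omega;\V)$. Apply \eqref{green} to $f-\psi$, with $\beta(y)=y_+^2$ and $\varphi=\varphi_L$. By \eqref{kato} and the hypotheses,
\[
\iint u(t)^2\varphi_L\le CL^{-1/2}\int_0^t\|u\|_{L^2_{x,v}}^2+2\int_0^t\!\!\int_\Omega\la\A_gu,\varphi_Lu\ra .
\]
Let $L\to\infty$ and use \eqref{garding}. Gronwall's inequality gives $u=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\mathcal O\subset\R\times\X$ be open. Let $f_j\in L^2_{\rm loc}(\mathcal O;\V)$ solve $\T f_j=\A_{g_j}f_j+Kg_j$, with $g_j$ admissible and $\|wf_j\|_\infty\le\eta_0$. Then a subsequence converges to some $f$, weakly in $L^2_{\rm loc}(\mathcal O;\V)$ and strongly in $L^2_{\rm loc}(\mathcal O;L^2_v)$. If also $g_j\to f$ in $L^2_{\rm loc}(\mathcal O;L^2_v)$, then $\T f=\A_ff+Kf$.
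\end{lemma}

\begin{proof}
Use \eqref{green} with $\beta(y)=y^2$ and $\varphi=\phi(t,x)\varphi_L$, where $0\le\phi\in C_c^\infty(\mathcal O)$, and let $L\to\infty$. By \eqref{garding}, \eqref{Kbound} and the bound $|f_j|\le\eta_0W$, the sequence is bounded in $L^2_{\rm loc}(\mathcal O;\V)$. By \eqref{tri}, $\T f_j$ is then locally bounded in $L^2H^{-s}_v$.

These two bounds give compactness in $L^2_{\rm loc}$, by velocity averaging \cite{Bou}. The Gaussian bound controls large $v$. The last assertion follows from \eqref{tri}.
\end{proof}

\section{Weighted $L^\infty$ estimate up to the boundary}\label{sec:linf}

In this section $g$ is admissible, and $f\in L^2((0,T)\times\Omega;\V)$ satisfies
\begin{equation}\label{lin}
\T f=\A_gf+Kg,\qquad f|_{t=0}=f_0,\qquad \|wg\|_\infty\le\|wf\|_\infty=:N<\infty .
\end{equation}
No constant depends on $T$. For $z_0=(t_0,x_0,v_0)$ with $0<t_0\le T$ and $x_0\in\overline\Omega$, put
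\[
U_r(z_0)=(t_0-r,t_0]\times B(x_0,r)\times B(v_0,r).
\]
For $0\le t_1<T$, put
\[
\Lambda_R(t_1)=\sup_{t_1\le t_0\le T,\ x_0\in\overline\Omega}\|f\|_{L^2((t_0-1,t_0)\times B(x_0,1)\times B(0,R))}.
\]

\begin{lemma}[\textbf{Local estimate}]\label{lem:dg}
Let $\tilde w=e^{\tilde q|v|^2}$ with $0<\tilde q\le q$. Let $|v_0|\le R$, $0<r\le r_0$ and $0<\e\le1$. Let $k_0$ be the essential supremum of $\tilde w|f|$ on the part of $\Sigma_-\cup\{t=0\}$ in $U_r(z_0)$, with $k_0=0$ if that part is empty. Then
\begin{equation}\label{dg}
\tilde w|f|\le k_0+\e N+C_{\e,r,R,\tilde q}\,\|f\|_{L^2(U_r(z_0))}
\end{equation}
a.e. in $U_{r/2}(z_0)$, and a.e. on $\Sigma_+\cap U_{r/2}(z_0)$.
\end{lemma}

\begin{proof}
The equation is linear in the pair $(f,Kg)$. Divide both by $N$, so that $w|f|\le1$ and $k_0\le1$. We bound $f$ from above; the argument for $-f$ is the same. Constants may depend on $r,R,\tilde q$, and only times $t\le t_0$ are considered. Since $r<\frac14$, we may regard $B(x_0,r)$ as a subset of $\R^d$.

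\smallskip
\textit{Step 1: truncation.}
Choose a smooth $\zeta$ with values in $[0,1]$, equal to $0$ on $U_{r/2}$ and to $1$ outside $U_{3r/4}$. For $k_0\le k\le2$ set
\[
\psi_k=(k+\zeta)/\tilde w,\qquad u_k=(f-\psi_k)_+,\qquad A_k=\{u_k>0\}.
\]
Then $0\le u_k\le1$ and $A_k\subset U_{3r/4}$. The function $u_k$ vanishes at $t=0$ and on $\Sigma_-$. Moreover
\[
\T(f-\psi_k)=\A_g(f-\psi_k)+S_k,\qquad|S_k|\le C\ \text{ on }U_r,
\]
by \eqref{Kbound} and \eqref{C2}. So \eqref{green} and \eqref{kato} give, for smooth $\varphi\ge0$,
\begin{equation}\label{sub}
\int_{\Sigma_+}u_k^2\varphi\dd\Sigma-\int u_k^2\,\T\varphi\le2\iint\la\A_gu_k,\varphi u_k\ra\dd x\dd t+C\int u_k\varphi .
\end{equation}
Taking $\varphi=1$ on $U_r$ and using \eqref{garding}, we obtain
\begin{equation}\label{cacc}
\int_{\Sigma_+}u_k^2\dd\Sigma+\|u_k\|_{L^2H^s_v}^2\le C|A_k| .
\end{equation}
For general $\varphi$ we use \eqref{tri} and the product rule
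\[
\|\varphi u_k\|_{H^s}\le C\big(\|\varphi\|_{H^s}+\|\varphi\|_\infty\|u_k\|_{H^s}\big).
\]
Then \eqref{sub} and \eqref{cacc} yield
\begin{equation}\label{sub2}
-\int u_k^2\,\T\varphi\le C|A_k|^{1/2}\|\varphi\|_{L^2H^s_v}+C|A_k|\,\|\varphi\|_\infty .
\end{equation}
With $u_k$ extended by zero, this is an inequality on $(t_0-1,t_0)\times\R^d\times\R^3$. The boundary no longer appears.

\smallskip
\textit{Step 2: gain of integrability.}
Let $P_\tau$ be the semigroup generated by $v\cdot\nabla_x+\Delta_v$. It is a shear composed with convolution by a Gaussian whose covariance has determinant $c\tau^{3d+3}$. Hence, for $0<\tau\le1$ and $0<\kappa\le\frac12$, and with $1/p=\frac12+\kappa$,
\[
\|P_\tau\phi\|_{L^2_xH^{2-s}_v}\le C\tau^{-1+s/2-6\kappa}\|\phi\|_{L^p},\qquad\|P_\tau\phi\|_{L^\infty}\le C\tau^{-6\kappa}\|\phi\|_{L^{1/\kappa}} .
\]
Take $\kappa=s/16$. Then both powers of $\tau$ lie in $L^{1/(1-\kappa)}(0,1)$.

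For $0\le\phi\in C_c^\infty((t_0-1,t_0)\times\R^{d+3})$, put
\[
\varphi(t)=\int_t^{t_0}P_{\tau-t}\phi(\tau)\dd\tau .
\]
This function is smooth and nonnegative, and $-\T\varphi-\Delta_v\varphi=\phi$. Young's inequality in time gives
\[
\|\varphi\|_{L^2H^{2-s}_v}\le C\|\phi\|_{L^p},\qquad\|\varphi\|_\infty\le C\|\phi\|_{L^{1/\kappa}} .
\]
Since $\|u_k^2\|_{H^s}\le C\|u_k\|_{H^s}$, \eqref{cacc} bounds $|\int u_k^2\Delta_v\varphi|$ by $C|A_k|^{1/2}\|\varphi\|_{L^2H^{2-s}_v}$. Together with \eqref{sub2} and $s\le2-s$, this gives
\[
\int u_k^2\phi\le C|A_k|^{1/2}\|\phi\|_{L^p}+C|A_k|\,\|\phi\|_{L^{1/\kappa}} .
\]
Let $k<l\le2$, and let $\phi$ approximate the indicator of $A_l\subset A_k$. On $A_l$ we have $u_k\ge c(l-k)$. Therefore
\begin{equation}\label{stamp}
(l-k)^2|A_l|\le C|A_k|^{1+\kappa}.
\end{equation}

\smallskip
\textit{Step 3: iteration.}
Iterate \eqref{stamp} along the levels $k_0+\e-2^{-j}\e$, $j\ge1$. This is Stampacchia's lemma, and it gives $|A_{k_0+\e}|=0$ whenever $|A_{k_0+\e/2}|^\kappa\le c\e^2$. By Chebyshev's inequality,
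\[
|A_{k_0+\e/2}|\le C\e^{-2}\|f\|_{L^2(U_r)}^2 .
\]
So there is $\delta_\e>0$ such that $\|f\|_{L^2(U_r)}\le\delta_\e$ implies $\tilde wf\le k_0+\e$ in $U_{r/2}$. By \eqref{cacc}, the same bound holds on $\Sigma_+\cap U_{r/2}$. If instead $\|f\|_{L^2(U_r)}>\delta_\e$, then $\tilde wf\le1\le\delta_\e^{-1}\|f\|_{L^2(U_r)}$. In both cases \eqref{dg} holds.
\end{proof}

\begin{remark}
In a half-space, take $x_0$ far from the wall and $t_0>r$, so that $k_0=0$. Since $f\in L^2$, \eqref{dg} and the Gaussian bound show that $f\to0$ as the distance to the wall tends to infinity. The convergence is uniform in $v$ and locally uniform in $t>0$. Thus weak solutions satisfy the far-field condition of \eqref{op} in the uniform sense.
\end{remark}

\begin{lemma}[\textbf{Estimate of the wall flux}]\label{lem:flux}
For every $\e>0$ there are $R_\e,C_\e$ such that, for a.e. $(t,x)\in(t_1,T)\times\p\Omega$,
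\[
|m[f](t,x)|\le C\,\mathbf 1_{t_1<1}\|wf_0\|_\infty+\e N+C_\e\Lambda_{R_\e}(t_1).
\]
\end{lemma}

\begin{proof}
The velocities with $0<v\cdot n<\rho$ or $|v|>R$ contribute at most $C(\rho^2+e^{-R^2/8})N$ to $m[f]$. Choose $\rho$ and $R$ so that this is at most $\e N/2$.

Now let $x_0\in\p\Omega$, $|v_0|\le R$ and $v_0\cdot n(x_0)\ge\rho$. Choose $r\le r_0$ with $r(1+R\operatorname{Lip}n)<\rho$. Then $U_r(z_0)$ does not meet $\Sigma_-$, so $k_0\le\mathbf 1_{t_1<1}\|wf_0\|_\infty$ for $t_0\ge t_1$. Apply Lemma~\ref{lem:dg} with $\tilde w=w$ and a small multiple of $\e$, and integrate in $v$.
\end{proof}

The next estimate allows a time delay in the boundary condition. The delay is used only to construct solutions.

\begin{proposition}\label{prop:linf}
There are $C_1,R_1\ge1$ with the following property. If \eqref{lin} holds, and $f(t)=\mathcal Rf(t-\lambda)$ on $\Sigma_-$ for some $\lambda\ge0$, then
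\begin{equation}\label{linf}
\|wf\|_\infty\le C_1\big(\|wf_0\|_\infty+\Lambda_{R_1}(0)\big).
\end{equation}
\end{proposition}

\begin{proof}
Assume $N>0$, and let $0<\e\le1$. Let $k_1$ be the essential supremum of $w|f|$ on $\Sigma_-\cup\{t=0\}$. Since $w$ is radial and $w\sqrt\mu\le1$, the boundary condition and Lemma~\ref{lem:flux} give
\begin{equation}\label{k1}
k_1\le(1-\iota_0+\e)N+C\|wf_0\|_\infty+C_\e\Lambda_{R_\e}(0).
\end{equation}
By \eqref{barrier} and \eqref{Kbound} there is $R\ge R_\e$, depending on $\e$, such that
\begin{equation}\label{tail}
|Kg|+k\,\A_gW\le0\qquad\text{for }|v|>R\text{ and all }k\ge\e N .
\end{equation}
By Lemma~\ref{lem:dg} with $r=r_0$,
\[
w|f|\le k:=k_1+\e N+C_\e\Lambda_{R+1}(0)\qquad\text{for }|v|\le R .
\]
So the set $\{|f|>kW\}$ lies in $\{|v|>R\}$, where \eqref{tail} applies. Lemma~\ref{lem:comp}, applied to $f$ and to $-f$ with $\psi=kW$, gives $N\le k$. Take $\e=\iota_0/4$ and insert \eqref{k1}. The resulting term $(1-\iota_0/2)N$ is absorbed on the left.
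\end{proof}

\section{Global existence and stability}\label{sec:exist}

\begin{lemma}[\textbf{Entropy inequality}]\label{lem:entropy}
Every weak solution on $(0,T)$ satisfies \eqref{entropy} for $t\le T$. Consequently, for each $R$,
\begin{equation}\label{locL2}
\sup_{t\le T}\|f(t)\|_{L^2(\Omega\times B(0,R))}\le C_R\|f_0\|_{L^2_{x,v}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal N(f)=\A_ff+Kf=-\mathcal Lf+\Gamma(f,f)$, where $\mathcal L$ is the linearized collision operator.

\smallskip
\textit{Step 1: the $H$-theorem in $\V$.}
We claim that if $f\in\V$ and $F\ge c\mu$ for some $c\in(0,1)$, then
\begin{equation}\label{Hthm}
\la\mathcal N(f),\sqrt\mu\log(F/\mu)\ra\le-\D(F).
\end{equation}
For $f\in C_c^\infty$ this is the classical identity. In general, cut off and mollify $f/\sqrt\mu$. This preserves the bound $F\ge c\mu$ and gives $f_j\to f$ in $\V$. Then $\mathcal N(f_j)\to\mathcal N(f)$ in $\V'$ by \eqref{tri}, and the test functions converge weakly in $\V$ by \eqref{contr}.

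It remains to note that $\D$ is lower semicontinuous for $L^1$ convergence. In case (B) this is Fatou's lemma. In case (L) it holds because $\sqrt{FF_*}$ converges in $L^2$. This proves \eqref{Hthm}.

\smallskip
\textit{Step 2: a regularized entropy.}
Let $h=f/\sqrt\mu\ge-1$, and for $0<\e<1$ put
\[
\beta_\e(y)=(1+\e+y)\log\Big(1+\frac y{1+\e}\Big)-y .
\]
On $[-1,\infty)$ we have $0\le\beta_\e(y)\le y^2$ and $0\le\beta_\e''\le1/\e$. Apply \eqref{green} to $h$, with $\beta=\beta_\e$ and $\varphi=\mu\varphi_L$.

The boundary condition expresses $h|_{\Sigma_-}$ as an average of outgoing values. So Jensen's inequality gives, at a.e. boundary point,
\[
\int_{v\cdot n<0}\beta_\e(h)\mu|v\cdot n|\dd v\le\int_{v\cdot n>0}\beta_\e(h)\mu|v\cdot n|\dd v .
\]
Since $\mu\beta_\e(h)\le\eta_0^2W^2$, the cutoff in $v$ changes the boundary terms by at most $CtL^de^{-qL}$. The term containing $\T\varphi_L$ is $O(L^{-1/2})$. Letting $L\to\infty$, we obtain
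\begin{equation}\label{eps}
\iint\mu\beta_\e(h(t))\le\iint\mu\beta_\e(h(0))+\int_0^t\!\!\int_\Omega\la\mathcal N(f),\sqrt\mu\beta_\e'(h)\ra .
\end{equation}

\smallskip
\textit{Step 3: the limit $\e\to0$.}
Put $f_\e=f/(1+\e)$ and $F_\e=\mu+\sqrt\mu f_\e\ge\frac\e{1+\e}\mu$. Then
\[
\beta_\e'(h)=\log(F_\e/\mu),\qquad\mathcal N(f)=(1+\e)^2\mathcal N(f_\e)+\e\mathcal Lf .
\]
By \eqref{Hthm}, the last integrand in \eqref{eps} is at most
\[
-\D(F_\e)+\la\mathcal Lf,\e\sqrt\mu\beta_\e'(h)\ra .
\]
The function $\e\beta_\e'$ is $1$-Lipschitz, vanishes at $0$ and tends to zero pointwise. By \eqref{contr}, $\e\sqrt\mu\beta'_\e(h)$ therefore tends to zero weakly in $L^2((0,t)\times\Omega;\V)$. Now \eqref{entropy} follows from Fatou's lemma and the lower semicontinuity of $\D$.

Finally,
\begin{equation}\label{hell}
\|\sqrt{F(t)}-\sqrt\mu\|_{L^2_{x,v}}^2\le\mathcal H(F(t))\le\mathcal H(F_0)\le\|f_0\|_{L^2_{x,v}}^2 .
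\end{equation}
Since $w|f|\le\eta_0$, we have $|f|\le C_R|\sqrt F-\sqrt\mu|$ for $|v|\le R$. This gives \eqref{locL2}.
\end{proof}

\begin{lemma}[\textbf{Local existence}]\label{lem:local}
There is $\tau>0$ such that a weak solution on $(0,\tau)$ exists whenever $F_0\ge0$, $f_0\in L^2_{x,v}$ and $\|wf_0\|_\infty\le\eta_0/(2C_1)$.
\end{lemma}

\begin{proof}
\textit{Step 1: the linear inflow problem.}
Let $g\in L^2((0,T)\times\Omega\times\R^3)$ be admissible, with $T\le1$, and let $f_{\rm in}\in L^2(\Sigma_-,\dd\Sigma)$. Consider
\begin{equation}\label{inflow}
\T f=\A_gf+Kg,\qquad f|_{\Sigma_-}=f_{\rm in},\qquad f|_{t=0}=f_0 .
\end{equation}
We apply J.-L. Lions' form of the Lax--Milgram theorem \cite{Lions} to $e^{-t}f$, in the space $L^2((0,T)\times\Omega;\V)$. The test functions are the $\varphi\in C_c^\infty([0,T)\times\overline\Omega\times\R^3)$ that vanish on $\Sigma_+$. By \eqref{garding},
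\[
\int\varphi(\varphi-\T\varphi)-\iint\la\A_g\varphi,\varphi\ra\ge\frac12\Big(\|\varphi\|_{L^2\V}^2+\|\varphi(0)\|_{L^2}^2+\int_{\Sigma_-}\varphi^2\dd\Sigma\Big).
\]
By \eqref{tri}, the data define a linear form that is continuous for the norm on the right. So a solution $f\in L^2((0,T)\times\Omega;\V)$ exists. Its traces are $f_0$ and $f_{\rm in}$, as one sees by testing near interior points at $t=0$ and near non-grazing points of $\Sigma_-$.

Use case (c) of Lemma~\ref{lem:green} with $\varphi_L$, and let $L\to\infty$. This gives
\begin{multline}\label{energy}
\|f(t)\|_{L^2}^2+\frac12\int_0^t\!\!\int_\Omega|f|_\V^2+\int_{\Sigma_+}f^2\dd\Sigma\\
\le\|f_0\|_{L^2}^2+\int_{\Sigma_-}f_{\rm in}^2\dd\Sigma+C\int_0^t\big(\|f\|_{L^2}^2+\|g\|_{L^2}^2\big).
\end{multline}

Suppose in addition that $w|f_0|,w|f_{\rm in}|\le C\eta_0$. Then $\|wf\|_\infty<\infty$, by Lemma~\ref{lem:comp} with $\psi=C_0e^{C_0t}W$ and $C_0$ large. If $f_0,f_{\rm in}\ge-\sqrt\mu$, then $f\ge-\sqrt\mu$. This follows from Lemma~\ref{lem:comp} applied to $-f$ with $\psi=\sqrt\mu$, because $\A_g\sqrt\mu=Kg$.

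\smallskip
\textit{Step 2: a delayed scheme.}
Choose $\tau\le1$ so small that $C_1\Lambda_{R_1}(0)\le\frac12\|wf\|_\infty$ for every function $f$ on $(0,\tau)\times\Omega\times\R^3$. This is possible because $\Lambda_{R_1}(0)\le C\tau^{1/2}\|wf\|_\infty$.

Let $\lambda=\tau/j$. We solve \eqref{inflow} on successive intervals of length $\lambda$, with
\[
g(t)=f^\lambda(t-\lambda),\qquad f_{\rm in}(t)=\mathcal Rf^\lambda(t-\lambda),\qquad f^\lambda=0\ \text{ for }t<0 .
\]
Suppose that $f^\lambda$ is admissible on $(0,i\lambda)$ and has a square integrable outgoing trace there. The operator $\mathcal R$ preserves positivity and fixes $\sqrt\mu$. By Jensen's inequality it is a contraction from $L^2(\Sigma_+)$ to $L^2(\Sigma_-)$. So Step~1 extends $f^\lambda$ to $(0,(i+1)\lambda)$, with $f^\lambda\ge-\sqrt\mu$ and $\|wf^\lambda\|_\infty<\infty$. Proposition~\ref{prop:linf} and the choice of $\tau$ then give
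\[
\|wf^\lambda\|_\infty\le2C_1\|wf_0\|_\infty\le\eta_0 .
\]
By induction, $f^\lambda$ exists and is admissible on $(0,\tau)$.

In \eqref{energy}, the incoming term is at most the outgoing one. By Gronwall's inequality, $f^\lambda$ is therefore bounded in $L^\infty L^2\cap L^2\V$, uniformly in $\lambda$.

\smallskip
\textit{Step 3: the limit.}
By Lemma~\ref{lem:compact}, a subsequence converges in $L^2_{\rm loc}$ to some $f$. The shifts $f^\lambda(\cdot-\lambda)$ have the same limit, so $\T f=\A_ff+Kf$. The boundary traces are bounded by $\eta_0W$. Formula \eqref{green} with $\beta(y)=y$ identifies their weak-$*$ limit with the trace of $f$, and shows that $f(0)=f_0$. The boundary condition is linear, so it passes to the limit.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exist}}]
Let $f$ be any weak solution on $(0,T)$. Lemma~\ref{lem:entropy} gives \eqref{entropy} and the bound $\Lambda_{R_1}(0)\le C\|f_0\|_{L^2}$. Proposition~\ref{prop:linf}, with $g=f$ and $\lambda=0$, then gives
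\[
\|wf\|_\infty\le C_2\big(\|wf_0\|_\infty+\|f_0\|_{L^2}\big),
\]
with $C_2\ge1$ independent of $T$. This is \eqref{stab}.

Take $\delta_0=\eta_0/(2C_1C_2)$. Lemma~\ref{lem:local} gives a weak solution on $(0,\tau)$. If a weak solution exists on $(0,i\tau)$, the estimate above shows that $f(i\tau)$ again satisfies the hypotheses of Lemma~\ref{lem:local}. So the solution extends to $(0,(i+1)\tau)$, and by induction it is global.
\end{proof}

\section{Large-time behavior}\label{sec:conv}

In this section $\Omega$ is unbounded, $f$ is a global weak solution, and $\Lambda_R$ is defined with $T=\infty$.

\begin{lemma}\label{lem:rigid}
Let $F=\exp(A+V\cdot v+E|v|^2)$ solve $\T F=0$ for $t\in\R$ and $x$ in a ball, where $A,V,E$ are bounded functions of $(t,x)$. Then $A$, $E$ and $\nabla_xV$ are constant, and $\p_tV=0$.
\end{lemma}

\begin{proof}
We have $\T\log F=0$ in distributions. Comparing powers of $v$, with $\p_i=0$ for $i>d$, gives
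\[
\p_tA=0,\qquad\p_tV=-\nabla A,\qquad\p_iV_j+\p_jV_i=-2\delta_{ij}\p_tE,\qquad\nabla E=0 .
\]
Hence $\p_t^2V=0$. Since $V$ is bounded, $\p_tV=0$ and $\nabla A=0$. Then $\p_t^2E=0$, so $\p_tE=0$ as well. Finally, $\p_iV_j+\p_jV_i=0$ implies $\nabla^2V=0$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
For every $R$, $\Lambda_R(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $r\le r_0/2$. The set $\Omega\cap B(x_0,1)$ is covered by a boundary strip of volume at most $Cr$ and by at most $C_r$ balls $B(x,r)$ with $x\in\Omega_r$. The strip contributes at most $Cr^{1/2}\eta_0$ to $\Lambda_R$. So it suffices to show, for fixed $r$, that
\begin{equation}\label{goal}
\|f\|_{L^2((t_n-1,t_n)\times B(x_n,r)\times\R^3)}\to0
\end{equation}
along a subsequence, whenever $t_n\to\infty$ and $x_n\in\Omega_r$.

\smallskip
\textit{Step 1: a chain of balls.}
The set $\Omega_r$ is connected and unbounded. So $x_n$ can be joined to a point at distance at least $n$ by a chain $x_n=x_n^0,x_n^1,\dots,x_n^{J_n}$ in $\Omega_r$, with steps of length at most $r$. Take such a chain with $J_n$ minimal. Then $J_n\to\infty$, and non-consecutive points are more than $r$ apart. In particular, the balls $B(x_n^{2j},r/2)$ are disjoint.

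Use Lemma~\ref{lem:compact}, the Gaussian bound and a diagonal argument. Along a subsequence, for every $j$,
\[
f(t_n+t,x_n^j+x,v)\to f^j(t,x,v)\qquad\text{in }L^2_{\rm loc}\big(\R;L^2(B(0,r)\times\R^3)\big),
\]
and $x_n^{j+1}-x_n^j\to e_j$ with $|e_j|\le r$. Each $f^j$ is admissible and solves the equation. Also $f^{j+1}(t,x,v)=f^j(t,x+e_j,v)$ on the overlap of the two balls, which is open and nonempty.

\smallskip
\textit{Step 2: the limits are local Maxwellians.}
Let $F^j=\mu+\sqrt\mu f^j$. By \eqref{entropy}, $\D(F)$ is integrable on $(0,\infty)\times\Omega$. Since $t_n\to\infty$, lower semicontinuity gives $\D(F^j)=0$ a.e. By the equality case of the $H$-theorem \cite{Vil},
\[
F^j=\exp(A^j+V^j\cdot v+E^j|v|^2).
\]
The coefficients are bounded, by the choice of $\eta_0$. As $Q(F^j,F^j)=0$, Lemma~\ref{lem:rigid} applies. Because consecutive balls overlap, the constants $A^j$, $E^j$ and $\nabla_xV^j$ do not depend on $j$.

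\smallskip
\textit{Step 3: the limits equal $\mu$.}
By \eqref{hell} and the disjointness of the balls,
\[
\sum_j\big\|\sqrt{F^{2j}}-\sqrt\mu\big\|_{L^2(B(0,r/2)\times\R^3)}^2\le\mathcal H(F_0)<\infty .
\]
So $F^{2j}\to\mu$, and $(A^{2j},V^{2j},E^{2j})$ converges in measure on $B(0,r/2)$ to $(-\frac32\log2\pi,0,-\frac12)$. Therefore $A^j=-\frac32\log2\pi$, $E^j=-\frac12$ and $\nabla_xV^j=0$ for all $j$. The overlaps now show that the constant vector $V^j$ does not depend on $j$, so it is zero. Thus $f^0=0$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
We may assume $0<\tilde q<q$. Let $\tilde w=e^{\tilde q|v|^2}$, and let $N(t_1)$ be the essential supremum of $\tilde w|f|$ over $t>t_1$. It is nonincreasing, with a limit $N_\infty\le\eta_0$.

By Lemmas~\ref{lem:flux} and \ref{lem:Lambda}, $m[f]\to0$ uniformly as $t\to\infty$. So the boundary condition gives
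\[
\tilde w|f|\le(1-\iota_0)N(t_1)+o(1)\qquad\text{on }\Sigma_-\cap\{t>t_1\},
\]
as $t_1\to\infty$. For $|v|\le R$ we apply Lemma~\ref{lem:dg} with $t_0\ge t_1+1$, and for $|v|>R$ we use $w|f|\le\eta_0$. This gives
\[
N(t_1+1)\le(1-\iota_0)N(t_1)+o(1)+\e\eta_0+C_{\e,R}\Lambda_{R+1}(t_1)+\eta_0e^{-(q-\tilde q)R^2}.
\]
Let $t_1\to\infty$, and then $\e\to0$ and $R\to\infty$. We get $N_\infty\le(1-\iota_0)N_\infty$, so $N_\infty=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:inflow}}]
Translate the velocity by $u_\infty$. The collision operator is unchanged, $\T$ becomes $\p_t+(v+u_\infty)\cdot\nabla_x$, and the boundary condition becomes $f=0$ where $(v+u_\infty)\cdot n<0$.

Section~\ref{sec:prelim} and Lemma~\ref{lem:dg} hold as before. The new Kolmogorov semigroup differs from $P_\tau$ only by a translation in $x$. Lemma~\ref{lem:flux} is not needed, because \eqref{k1} is replaced by $k_1=\|wf_0\|_\infty$. The incoming terms in the entropy and energy inequalities vanish. Lemma~\ref{lem:rigid} is applied in the original velocity variable. With these changes the proofs of Theorems~\ref{thm:exist} and \ref{thm:conv} go through with $\mathcal R=0$.
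\end{proof}

\appendix
\section{Pointwise estimates for the collision operator}

We prove Lemma~\ref{lem:point}. Let $\alpha=\frac12+2q\in(\frac12,1)$ and $M=e^{-\alpha|v|^2/2}$, so that $\sqrt\mu\,W$ is a constant multiple of $M$. It suffices to show that, for $|H|\le M$ and smooth $\Psi$,
\begin{align}
|Q(H,\Psi)|&\le C\la v\ra^3\|\Psi\|_{W^{2,\infty}},\label{A1}\\
|Q(H,M)|&\le C\la v\ra^{\gamma+2s}M,\label{A2}\\
|Q(H,\mu)|&\le Ce^{-c|v|^2}M,\label{A3}\\
Q(\mu,M)&\le\big(C\la v\ra^\gamma-c\la v\ra^{\gamma+2s}\big)M.\label{A4}
\end{align}
Indeed, \eqref{A1} gives \eqref{C2}, and \eqref{A3} gives \eqref{Kbound}. For small $\eta_0$, \eqref{A2} and \eqref{A4} give \eqref{barrier}.

\smallskip
\textit{Case} (L). Here $Q(H,\Psi)=(a*H):\nabla^2\Psi+8\pi H\Psi$, which gives \eqref{A1}. Let $\Psi=e^{-\alpha'|v|^2/2}$. Since $a(z)z=0$,
\[
\frac{Q(H,\Psi)}\Psi=\int\Big(\alpha'^2a(v-u)u\cdot u-\frac{2\alpha'}{|v-u|}\Big)H(u)\dd u+8\pi H .
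\]
This is $O(\la v\ra^{-1})$, which gives \eqref{A2} and \eqref{A3}. It vanishes when $H=\mu$ and $\alpha'=1$. Using this to eliminate the first integral, we get
\[
\frac{Q(\mu,M)}M=-2\alpha(1-\alpha)\,|\cdot|^{-1}*\mu+8\pi(1-\alpha^2)\mu,
\]
and \eqref{A4} follows.

\smallskip
\textit{Case} (B). We compute with $\theta\ge\theta_0$ and then let $\theta_0\to0$. Write $\mathsf b(\theta)=\sin\theta\,b(\cos\theta)$. Fix $v$, and put $u=v_*'$ and $z=v-u$. Then $|z|=|v-v_*|\cos\frac\theta2$ and
\[
v'=v+re,\qquad v_*=u+re,\qquad r=|z|\tan\tfrac\theta2,
\]
where $e$ is a unit vector orthogonal to $z$. Change variables from $v_*$ to $u$ in the gain term. As in \cite{ADVW,Sil16}, the Jacobian is $\cos^{-3}\frac\theta2$, and we obtain
\begin{equation}\label{carl}
Q(H,\Psi)=\int H(u)|z|^\gamma\int_0^{\pi/2}\mathsf b(\theta)\int_{e\perp z}\Big[\frac{\Psi(v+re)}{\cos^{3+\gamma}\frac\theta2}-\Psi(v)\Big]\dd e\dd\theta\dd u .
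\end{equation}
The term linear in $e$ integrates to zero. So the inner integral is at most $C(\theta^2+r^2)\|\Psi\|_{W^{2,\infty}}$ in absolute value, which gives \eqref{A1}.

Now let $\Psi=e^{-\alpha'|v|^2/2}$ with $\alpha'\in\{\alpha,1\}$. Since $v\cdot e=u\cdot e$,
\[
\Psi(v+re)=\Psi(v)\exp\big(-\alpha'(r\,u\cdot e+r^2/2)\big).
\]
For $r\le1$, the inner integral in \eqref{carl} is therefore at most $C(\theta^2+r^2)e^{2|u|}\Psi(v)$ in absolute value. We also have
\[
\int_0^{\pi/2}\mathsf b(\theta)\min\{1,r^2\}\dd\theta\le C|z|^{2s}.
\]
Hence the region $r\le1$, together with the loss term for $r>1$, contributes at most $C\la v\ra^{\gamma+2s}\Psi(v)$.

For the gain term with $r>1$, return to the variable $v_*$ and use $M(v')M(v_*')=M(v)M(v_*)$. This term is at most
\[
M(v)\iint_{|v'-v|>1}B\,M(v_*)\,e^{-(\alpha'-\alpha)|v'|^2/2}\dd\sigma\dd v_* .
\]
For $\alpha'=\alpha$ it is at most $C\la v\ra^{\gamma+2s}M$, which proves \eqref{A2}. For $\alpha'=1$, note that $|v'-v_*|\ge|v-v_*|/\sqrt2$, so $|v|\le C(|v'|+|v_*|)$. Thus
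\[
M(v_*)^{1/2}e^{-(1-\alpha)|v'|^2/2}\le e^{-c|v|^2},
\]
and \eqref{A3} follows.

Finally, conservation of energy gives
\[
\frac{Q(\mu,M)}M=\iint B\,\big((\mu_*')^{1-\alpha}\mu_*^\alpha-\mu_*\big)\dd\sigma\dd v_* .
\]
For $X,Y>0$, the weighted arithmetic--geometric mean inequality gives
\[
X^{1-\alpha}Y^\alpha\le(2\alpha-1)Y+2(1-\alpha)\sqrt{XY}=Y+(1-\alpha)\big[(X-Y)-(\sqrt X-\sqrt Y)^2\big].
\]
Therefore
\[
\frac{Q(\mu,M)}M\le(1-\alpha)\Big[Q(\mu,1)-\iint B\big(\sqrt{\mu_*'}-\sqrt{\mu_*}\big)^2\dd\sigma\dd v_*\Big].
\]
By \eqref{carl}, $Q(\mu,1)\le C\la v\ra^\gamma$. Restrict the last integral to $|v_*|\le1$ and $|v-v_*|\sin\frac\theta2\ge3$. There $|v_*'|\ge2$, so the square is bounded below. For large $|v|$ the integral is thus at least $c\la v\ra^{\gamma+2s}$. This proves \eqref{A4}, after enlarging $C$ to cover bounded $v$. \qed

\end{document}
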